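\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
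\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Non-uniqueness for the continuum Calogero--Moser equation]
{Non-uniqueness and unconditional well-posedness for the continuum Calogero--Moser equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto, Forlano, and Laurens conjectured that the defocusing continuum Calogero--Moser equation is unconditionally well-posed in the scaling-critical Hardy space $L^2_+$, on the circle and on the line. We disprove this in both geometries. Every non-zero smooth datum has uncountably many weak solutions in $C_tL^2_+$. Uniqueness also fails in the subcritical spaces $H^s_+$ for small $s>0$, even among solutions that conserve mass. We then prove a corrected form of the conjecture: every datum in $L^2_+$ has exactly one solution in $C_tL^2_+\cap L^4_{t,x}$, and well-posedness is unconditional in $H^s_+$ for $s>\frac16$.
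\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The continuum Calogero--Moser equation}
This paper concerns the Cauchy problem for the continuum Calogero--Moser equation (CCM)
\begin{equation}\label{CCM}
\dt u+i\dx^2u=2\beta u\,\Pi\dx(|u|^2),\qquad u|_{t=0}=u_0,
\end{equation}
on $\X=\T=\R/2\pi\Z$ or $\X=\R$. Here $\Pi$ is the projection onto non-negative frequencies. The equation is defocusing if $\beta=1$ and focusing if $\beta=-1$. It describes the modulation of internal waves in a deep fluid \cite{Pel} and a continuum limit of the Calogero--Moser particle system \cite{ABW}. The usual phase spaces are the Hardy space $L^2_+=\Pi L^2$ and its subspaces $H^s_+=H^s\cap L^2_+$. Smooth solutions conserve the mass $\|u\|_{L^2}^2$, which is also invariant under scaling.

After the work of G\'erard and Lenzmann \cite{GL}, well-posedness at the critical regularity was proved by Badreddine \cite{Bad} on $\T$ and by Killip, Laurens, and Vi\c san \cite{KLV} on $\R$; see also \cite{KMV}. To state their results, put
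\[
\mathcal D^s=H^s_+\quad(\beta=1),\qquad
\mathcal D^s=\{f\in H^s_+:\|f\|_{L^2}^2<2\pi\}\quad(\beta=-1).
\]
Data in $\mathcal D^0\cap H^\infty$ have global solutions in $H^\infty_+$. For all $s\ge0$ and $T>0$, the solution map extends continuously to a map $\mathcal D^s\to C([-T,T];H^s_+)$. We call the values of this map \emph{flow solutions}. They conserve mass, and they are unique as limits of smooth solutions.

In the Hardy space one can ask for more, because the equation itself makes sense in $L^2_+$. For $f\in L^2_+$ and $\rho\in L^1$, the product $f\,\Pi\dx\rho$ is defined by
\begin{equation}\label{product}
\mathcal F(f\,\Pi\dx\rho)(\xi)=\frac{1}{\sqrt{2\pi}}\int_{0\le\eta\le\xi} i\eta\,\ft\rho(\eta)\ft f(\xi-\eta)\,d\eta,
\end{equation}
with a sum in place of the integral on $\T$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{H-3}
\|f\,\Pi\dx\rho\|_{H^{-3}}\les\|f\|_{L^2}\|\rho\|_{L^1}.
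\end{equation}
Thus the nonlinearity is continuous from $L^2_+$ to $H^{-3}$. A \emph{weak solution} is a function $u\in L^\infty([0,T];L^2_+)$ that satisfies \eqref{CCM} in distributions. It is Lipschitz in time with values in $H^{-3}$, so it has an initial value. Flow solutions are weak solutions.

Following Kato \cite{Kato}, well-posedness in $H^s_+$ is called \emph{unconditional} if uniqueness holds without any auxiliary space. On the basis of \eqref{H-3}, Chapouto, Forlano, and Laurens made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 1.2]{CFL}}]\label{CONJ}
For $\beta=1$ and $\X\in\{\T,\R\}$, the global well-posedness of \eqref{CCM} in $L^2_+(\X)$ is unconditional.
\end{conjecture}

They proved unconditional uniqueness in $H^s(\T)$ for $s>\frac{17}{20}$, for the more general intermediate nonlinear Schr\"odinger equation. On the line, uniqueness in auxiliary classes is known for data in $H^s$ with $s>0$ \cite{CFL2} and for small data in $L^2$ \cite{Had}. These three results do not require the Hardy condition.

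\subsection{Main results}
Our first theorem disproves Conjecture~\ref{CONJ}. We call $u_0\in H^\infty_+(\X)$ \emph{non-degenerate} if $\X=\T$ and $u_0\ne0$, or if $\X=\R$ and
\begin{equation}\label{nondeg}
(x+i)u_0-c\in H^\infty(\R)\quad\text{for some constant }c\ne0.
\end{equation}
Such data are dense in every $H^s_+$.

\begin{theorem}\label{THM:NU}
Let $\X\in\{\T,\R\}$ and $\beta=\pm1$. Let $v\in C([0,T];H^\infty_+)$ solve \eqref{CCM} with $v(0)=u_0\neq0$, and let $m\in C^\infty([0,T])$ be non-decreasing with $m(0)=0<m'(0)$. For every sufficiently small $\eps>0$, there is a weak solution $u^\eps\in C([0,T];L^2_+)$ with $u^\eps(0)=u_0$ such that:
\begin{enumerate}
\item[(i)] $\|u^\eps(t)\|_{L^2}^2=\|u_0\|_{L^2}^2+\eps m(t)$ for all $t\in[0,T]$;
\item[(ii)] $u^\eps(t)\notin L^4(\X)$ for all $t\in(0,T]$;
\item[(iii)] $u^\eps\to v$ in $C([0,T];L^2_+)$ as $\eps\to0$.
\end{enumerate}
Moreover, there is an absolute constant $s_0>0$ such that, if $u_0$ is non-degenerate, then $u^\eps\in C([0,T];H^{s_0}_+)$ and \textup{(iii)} holds in this space.
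\end{theorem}

By (i), different values of $\eps$ give different solutions. The last assertion shows that the failure of uniqueness extends to subcritical regularities. The hypothesis $u_0\ne0$ is necessary, since by Lemma~\ref{LEM:prod}(i) the zero datum has only the zero solution.

Our second theorem replaces the conjecture. Its uniqueness class is the one familiar from the $L^2$ theory of the periodic cubic Schr\"odinger equation \cite{Bou}, although here the nonlinearity contains a derivative and $L^2$ is critical.

\begin{theorem}\label{THM:U}
Let $\X\in\{\T,\R\}$, $\beta=\pm1$, and $T>0$.
\begin{enumerate}
\item[(i)] Every $u_0\in L^2_+$ has at most one weak solution in
\[
C([0,T];L^2_+)\cap L^4([0,T]\times\X).
\]
If $u_0\in\mathcal D^0$, then the flow solution belongs to this class.
\item[(ii)] If $s>\frac16$, then every weak solution in $L^\infty([0,T];H^s_+)$ belongs to this class. Hence \eqref{CCM} is unconditionally globally well-posed in $\mathcal D^s$.
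\end{enumerate}
\end{theorem}

Together, the two theorems show that imposing mass conservation does not repair the conjecture.

\begin{corollary}\label{COR:mass}
Let $\beta=1$ and $0\le s\le s_0$. The data that have two distinct mass-conserving weak solutions in $C([0,1];H^s_+)$ form a dense subset of $H^s_+(\X)$.
\end{corollary}

\subsection{On the proof of Theorem~\ref{THM:NU}}
We use convex integration, in the tradition of De Lellis and Sz\'ekelyhidi \cite{DS}. The idea of using concentrated, rapidly moving building blocks comes from the work of Buckmaster and Vicol \cite{BV} and of Buckmaster, Colombo, and Vicol \cite{BCV} on the Navier--Stokes equations.

The usual scheme converts each error into a stress by inverting a divergence. For \eqref{CCM} one would have to divide the error by $u$ within the class of holomorphic functions, and the zeros of $u$ prevent this. We therefore allow no error in the evolution equation. At every stage, $u$ solves exactly the \emph{linear} equation
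\begin{equation}\label{linear}
\dt u+i\dx^2u=2\beta u\,\Pi\dx\rho
\end{equation}
for a real function $\rho$ of our choosing. The aim is to make the defect $R=\rho-|u|^2\ge0$ tend to zero in $L^1$.

One step adds to $u$ a train of narrow packets $w=aWe^{i(Mx+M^2t)}$. Here $a^2\approx R$, and the profile $W$ moves at nearly the group velocity, has mean square one, and has very small mean. The oscillating part $a^2(W^2-1)$ of $|w|^2$ is added to $\rho$, where it has little effect because it oscillates rapidly in time. A packet must also gain and lose mass as it crosses the graph of $a^2$. We arrange this by adding to $\rho$ a resonant term of size $|\dx a|W/|u|$. This term is small in $L^1$, and it involves division by $u$ only on the real axis.

To reach $H^{s_0}$, all bounds must be polynomial in the previous frequency, whereas Gronwall's inequality for \eqref{linear} gives exponential ones. We obtain polynomial bounds by a normal form and by giving the packets a small acceleration, so that no frequency stays resonant with them. A second perturbation controls the set where $|u|$ is small.

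\begin{remark}
Christ \cite{Chr} proved non-uniqueness for the periodic cubic Schr\"odinger equation in negative Sobolev spaces. Convex integration has recently been applied to the generalized KdV and cubic Schr\"odinger equations in \cite{GMPR,Peng}. Those works concern singular solutions, for which the nonlinearity requires a generalized interpretation. In Theorem~\ref{THM:NU} the nonlinearity is continuous on the whole phase space.
\end{remark}

\begin{remark}
The uniqueness in Theorem~\ref{THM:U}(i) comes from justifying, for weak solutions, a version of the explicit formulas of \cite{Ger,Bad,KLV} for the density $|u|^2$. The Lax operator was used earlier to prove uniqueness of rough solutions of KdV in \cite{KMuV}. Our $L^4$ bound comes from an interaction functional in the spirit of \cite{PV,IT}, in which translations are replaced by the group generated by the Lax operator. Part (ii) uses Strichartz estimates on frequency-dependent time intervals, as in \cite{BGT,KT}.
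\end{remark}

\begin{remark}
The threshold for unconditional uniqueness in $H^s_+$ lies in $[s_0,\frac16]$. We do not determine it, and we make no attempt to optimize $s_0$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{SEC:prelim} contains product estimates and linear estimates. Section~\ref{SEC:sub} defines subsolutions, and Section~\ref{SEC:pert} constructs the two perturbations. We prove Theorem~\ref{THM:NU} in Section~\ref{SEC:NU}, Theorem~\ref{THM:U}(i) and Corollary~\ref{COR:mass} in Section~\ref{SEC:WP}, and Theorem~\ref{THM:U}(ii) in Section~\ref{SEC:UU}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation}
We write $D=-i\dx$, $\cS=\dt+i\dx^2$, and $\jb{f,g}=\int\cj fg\,dx$. The \emph{spectrum} of a function is the support of its Fourier transform. On $\T$, integrals over frequencies are sums. The Littlewood--Paley projection $P_{\le K}$ has a smooth symbol with values in $[0,1]$, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$. We set $P_K=P_{\le K}-P_{\le K/2}$. We fix a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$.

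On $\R$, let $\jb x=(1+x^2/\ell^2)^{1/2}$, where $\ell\ge1$ will be fixed in Lemma~\ref{LEM:start}. On $\T$, let $\jb x=1$. Put
\[
\omega=\jb x^{-2},\qquad \|f\|_{Y^k}=\sup_{0\le t\le T}\|\jb x^3f(t)\|_{H^k}.
\]
Then $|f|\les\|f\|_{Y^1}\jb x^{-3}$. Also $\Pi\dx^3:Y^{k+3}\to Y^k$ is bounded, because its symbol has three locally bounded derivatives.

\subsection{Product estimates}
For $f,g\in H^\infty_+$, let $\cC(f,g)$ be the bilinear Fourier multiplier with symbol $\eta/(\xi+\eta)$. Here $\xi,\eta\ge0$ are the frequencies of $f,g$, and the symbol is zero at the origin. Thus $\dx\cC(f,g)=f\dx g$. Part (ii) below goes back to Calder\'on \cite{Cal}.

\begin{lemma}\label{LEM:prod}
\textup{(i)} Given $\rho\in L^\infty_tL^1_x$, a solution $u\in L^\infty_tL^2_+$ of \eqref{linear} is determined by $u(0)$.

\textup{(ii)} We have $\|\cC(f,g)\|_{L^{4/3}}\les\|f\|_{L^4}\|g\|_{L^2}$.

\textup{(iii)} If $f\in L^2_+$, $g\in H^1_+$, and $a=\Pi(\cj fg)$, then
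\[
\|\ft a\|_{L^1}\les\|f\|_{L^2}\|g\|_{H^1}
\qquad\text{and}\qquad
\|\dx\Pi(\cj ap)\|_{L^4}\les\|\ft a\|_{L^1}\|\dx p\|_{L^4}\quad(p\in H^\infty_+).
\]
\end{lemma}

\begin{proof}
By \eqref{product}, the restriction of $\ft u$ to $[0,K]$ solves a closed linear equation in $L^2([0,K])$ with bounded coefficients. Gronwall's inequality gives (i).

For (ii), the signs of the frequencies give
\[
\jb{p,\cC(f,g)}=-\sum_{K\in2^\Z}\jb{\dx^{-1}P_Kp,\ P_{\le2K}f\cdot\dx P_{\le2K}g}.
\]
The right side is at most
\[
\Big\|\Big(\sum_K|K\dx^{-1}P_Kp|^2\Big)^{\frac12}\Big\|_{L^4}
\Big\|\sup_K|P_{\le2K}f|\Big\|_{L^4}
\Big\|\Big(\sum_KK^{-2}|\dx P_{\le2K}g|^2\Big)^{\frac12}\Big\|_{L^2}.
\]
The square function theorem, the maximal theorem, and Plancherel's theorem bound this by $C\|p\|_{L^4}\|f\|_{L^4}\|g\|_{L^2}$.

For (iii), we have $\|\ft a\|_{L^1}\les\int_0^\infty|\ft f(\xi)|\int_\xi^\infty|\ft g(\eta)|\,d\eta\,d\xi$, so the first bound follows from Hardy's inequality. For $\eta\ge0$, we have $D\Pi(e^{-i\eta x}p)=e^{-i\eta x}(D-\eta)_+p$. The symbol $(\xi-\eta)_+/\xi$ is monotone with values in $[0,1]$, so it is an $L^4$ multiplier uniformly in $\eta$. Integrating against $\cj{\ft a(\eta)}$ gives the second bound.
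\end{proof}

\subsection{Linear estimates}
Let $\cH_{\xi_0}$ be the space of $L^2$ functions with spectrum in $[\xi_0,\infty)$, where $\xi_0\geq0$. For a propagator $U$ and a continuous family $Q(t)$ of bounded operators on $\cH_{\xi_0}$, put
\[
\|U\|=\sup_{0\le s\le t\le T}\|U(t,s)\|,\qquad
[Q]=\sup_{0\le t\le T}\Big\|\int_0^te^{-isD^2}Q(s)e^{isD^2}ds\Big\|.
\]
Unless we say otherwise, $\xi_0=0$. If $Q$ is multiplication by a function with non-negative spectrum, then Young's inequality gives
\begin{equation}\label{bracket}
[Q]\les\int\sup_{\xi\ge\xi_0,\ t\le T}\Big|\int_0^te^{-is(2\xi\eta+\eta^2)}\ft Q(s,\eta)\,ds\Big|\,d\eta.
\end{equation}

\begin{lemma}[Averaging]\label{LEM:avg}
Let $U$ and $U'$ be the propagators on $\cH_{\xi_0}$ of $\cS y=Q_1y$ and $\cS y=(Q_1+Q_2)y$. Suppose that $\|Q_1(t)\|$, $\|Q_2(t)\|$, and $\|U\|$ are at most $K$, where $K\ge1$. If $K^2[Q_2]$ is sufficiently small in terms of $T$, then $\|U'-U\|\les K^3[Q_2]$.
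\end{lemma}

\begin{proof}
Let $Z(t,s)=e^{-itD^2}U(t,s)e^{isD^2}$, and define $Z'$ in the same way. Let $\Theta(t)$ be the integral in the definition of $[Q_2]$. Duhamel's formula reads
\[
Z'(t,s)-Z(t,s)=\int_s^tZ(t,r)\,\partial_r\Theta(r)\,Z'(r,s)\,dr.
\]
We have $\|\partial_rZ(t,r)\|\le K^2$ and $\|\partial_rZ'(r,s)\|\le2K\|U'\|$. Integration by parts gives $\|U'-U\|\les K^2[Q_2]\|U'\|$. Hence $\|U'\|\le2K$, and the claim follows.
\end{proof}

\begin{lemma}\label{LEM:weight}
Let $V\in C([0,T];H^\infty_+)$, and let $U$ be the propagator of $\cS y=Vy$ on $L^2_+$. Let $k\ge0$ and $0\le n\le3$ be integers. If $\|U\|\le K$ and $\|V\|_{L^\infty_tW^{k+n,\infty}_x}\le K$, then
\[
\|\jb x^nU(t,s)f\|_{H^k}\les K^C\|\jb x^nf\|_{H^{k+n}}\qquad(s\le t,\ f\in L^2_+).
\]
Here $C$ depends only on $k$, and the implicit constant only on $k$ and $T$.
\end{lemma}

\begin{proof}
Let $y=U(t,s)f$ and $y_{j,l}=(x/\ell)^j\dx^ly$, for $j\le n$ and $j+l\le k+n$. On $\T$ we only take $j=0$. These functions lie in $L^2$ by the usual persistence of regularity and decay. Differentiation and multiplication by $x$ do not enlarge the spectrum, so they lie in $L^2_+$. They satisfy
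\[
(\cS-V)y_{j,l}=(x/\ell)^j[\dx^l,V]y+2ij\ell^{-1}y_{j-1,l+1}+ij(j-1)\ell^{-2}y_{j-2,l}.
\]
Apply Duhamel's formula with the propagator $U$, and induct on $(j,l)$ in lexicographic order.
\end{proof}

\section{Subsolutions and their properties}\label{SEC:sub}

In Sections~\ref{SEC:sub}--\ref{SEC:NU}, we fix $v$ and $m$ as in Theorem~\ref{THM:NU} and take $0<\eps\le1$. Implicit constants may depend on $v$, $m$, $T$, and the number of derivatives taken. They never depend on $\eps$ or on the stage of the iteration. Exponents denoted by $C$ are integers that do not depend on $v$, $m$, or $T$ either.

\subsection{The relaxed problem}
Let $\mu(t)=\eps m(t)/\int\omega\,dx$. For a smooth real function $\ph$ with all norms $\|\dt^j\ph\|_{Y^k}$ finite, define
\[
\rho_\ph=|v|^2+\mu\omega+\dx^2\ph,\qquad V_\ph=2\beta\Pi\dx\rho_\ph.
\]
Let $U_\ph$ be the propagator of $\cS y=V_\ph y$ on $L^2_+$, and set
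\[
u_\ph(t)=U_\ph(t,0)u_0,\qquad R_\ph=\rho_\ph-|u_\ph|^2.
\]
Since $v$ conserves mass,
\begin{equation}\label{mass}
\|u_\ph(t)\|_{L^2}^2+\int R_\ph(t)\,dx=\|u_0\|_{L^2}^2+\eps m(t).
\end{equation}
We use the subscript $*$ for the case $\ph=0$.

\begin{lemma}\label{LEM:start}
One can choose $\ell$, independently of $\eps$, so that
\[
\tfrac12\mu\omega\le R_*\le\tfrac32\mu\omega,\qquad \|\jb x^2(u_*-v)(t)\|_{H^1}\les\mu(t).
\]
\end{lemma}

\begin{proof}
On $\T$ we have $u_*=v$. On $\R$,
\[
(\cS-V_*)(u_*-v)=2\beta\mu v\,\Pi\dx\omega,\qquad \Pi\dx\omega=\tfrac{i}{2\ell}(1-ix/\ell)^{-2}.
\]
The potential $V_*$ and its derivatives are bounded uniformly in $\ell$ and $\eps$, and hence so is $\|U_*\|$. Since $\mu$ is non-decreasing, Lemma~\ref{LEM:weight} gives $\|\jb x^2(u_*-v)(t)\|_{H^1}\les\ell^{-1}\mu(t)$, uniformly in $\ell$. Therefore $\big||u_*|^2-|v|^2\big|\les\ell^{-1}\mu\omega$, and it suffices to take $\ell$ large.
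\end{proof}

We also note that \eqref{nondeg} is propagated by smooth solutions. Let $V=2\beta\Pi\dx|v|^2$ and $y=v-c/(x+i)$. Then $(\cS-V)y=(V-\cS)\frac c{x+i}$, and $\jb x$ times the right side belongs to $C_tH^\infty$. Lemma~\ref{LEM:weight} and the equation give
\begin{equation}\label{tail}
(x+i)v-c\in C([0,T];H^\infty(\R)).
\end{equation}
In particular, $|v(t,x)|\gtrsim1/|x|$ for large $|x|$, uniformly in $t$.

\subsection{Subsolutions}
Fix a real $\varrho\in C_c^\infty((0,1)^2)$ with integral one. Let $J_N$ be convolution with $N^2\varrho(Nt,Nx)$, where functions are extended by zero to $t<0$. Fix constants $c_{j,k}$ such that
\[
\|\dt^jJ_Nf\|_{Y^k}\le c_{j,k}N^{j+k}\|f\|_{Y^0}\qquad\text{for all }N\ge1.
\]

\begin{definition}
Let $N$ be a positive integer. We call $\ph$ a \emph{subsolution of size $N$} if:
\begin{enumerate}
\item[(S1)] $\ph=0$ for $t\le3/N$, and $\|\dt^j\ph\|_{Y^k}\le c_{j,k}N^{j+k+1}$ for all $j,k\ge0$;
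\item[(S2)] $\|U_\ph\|\le N$;
\item[(S3)] $R_\ph\ge N^{-1}t\,\omega$ on $[0,T]\times\X$.
\end{enumerate}
\end{definition}

A subsolution of size $N$ is also a subsolution of every larger size. Since $m(t)\gtrsim t$, Lemma~\ref{LEM:start} shows that $\ph=0$ is a subsolution of size $\lceil\eps^{-2}\rceil$ when $\eps$ is small. We always assume that $N$ is large in terms of $v$, $m$, and $T$.

We write $F\prec G$ if $F\les N^CG$. For a subsolution of size $N$, Lemma~\ref{LEM:weight} and the equation give
\begin{equation}\label{poly}
\|\dt^j\rho_\ph(t)\|_{H^k}+\|\dt^ju_\ph(t)\|_{H^k}\prec1\qquad(j,k\ge0).
\end{equation}
They also give $\|u_\ph-u_*\|_{Y^1}\prec1$, because $(\cS-V_\ph)(u_\ph-u_*)=2\beta u_*\Pi\dx^3\ph$. Hence there is an absolute integer $A\ge2$ such that
\begin{equation}\label{A}
\|u_\ph(t)\|_{H^1}\le N^A,\qquad |u_\ph-v|+R_\ph\le N^A\omega.
\end{equation}

The next lemma prevents a loss of derivatives in the iteration.

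\begin{lemma}\label{LEM:moll}
Let $\ph$ be a subsolution of size $N$, and let $K\ge N$ be an integer. Let $\psi$ be smooth and real, with $\psi=0$ for $t\le1/N$, and suppose that
\[
\|\psi\|_{Y^8}+\|\dt\psi\|_{Y^8}\le K,\qquad\|U_{\ph+\psi}\|\le K,\qquad R_{\ph+\psi}\ge K^{-1}t\,\omega.
\]
Then there is a subsolution $\ph'$ of size $K^C$ such that
\[
|u_{\ph'}-u_{\ph+\psi}|+|R_{\ph'}-R_{\ph+\psi}|\le K^{-3}\omega.
\]
\end{lemma}

\begin{proof}
Let $N'$ be a large power of $K$, and put $\ph'=\ph+J_{N'}\psi$. Then (S1) holds with $N'$, by the choice of $c_{j,k}$. We have $\|J_{N'}\psi-\psi\|_{Y^7}\les K/N'$, and so $\|V_{\ph'}-V_{\ph+\psi}\|_{Y^4}\les K/N'$. Duhamel's formula gives $\|U_{\ph'}\|\le2K$. Lemma~\ref{LEM:weight} then gives $\|u_{\ph'}-u_{\ph+\psi}\|_{Y^1}\les K^{C'}/N'$, with $C'$ independent of $N'$. This proves the stated bound.

Both differences vanish for $t\le1/N$, and $K^{-3}\le K^{-2}t$ for $t\ge1/N$. Hence $R_{\ph'}\ge(K^{-1}-K^{-2})t\,\omega$, which gives (S3).
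\end{proof}

\section{Wave packet perturbations}\label{SEC:pert}

Throughout this section, $\ph$ is a subsolution of size $N$, and we omit the subscript $\ph$. Define
\[
E_N(\ph,t)=\{x\in\X:\ |u_\ph(t,x)|\le1/N\ \text{ or }\ \jb x\ge N\}.
\]
Both perturbations use a frequency $M$, which is an integer power of $N$. The exponents hidden in $\prec$ never depend on this power. We use only finitely many estimates and choose the power last, so it is an absolute constant.

Put $\Phi=Mx+M^2t$. Then
\begin{equation}\label{phase}
\cS(Be^{ik\Phi})=e^{ik\Phi}\big(\cS-2kM\dx-ik(k-1)M^2\big)B.
\end{equation}
We write $B\in\cA$ if $\|\dt^jB\|_{Y^k}\prec M^j$ for all $j,k\ge0$. If a symbol $p$ and all its derivatives are bounded, then $p(D/M)$ is bounded on $Y^k$ uniformly in $M$. By Taylor's formula, $p(D/M)B\in p(0)B+M^{-1}\cA$ for $B\in\cA$. If $p$ vanishes near zero, then $p(D/M)B\in M^{-n}\cA$ for every $n$.

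Let $\Pi_M=\chi(4D/M)$, whose range lies in $\cH_{M/2}$. For $B\in\cA$ and $k,n\ge1$, the preceding remarks give
\begin{equation}\label{PiM}
(1-\Pi_M)(Be^{ik\Phi})\in M^{-n}\cA\,e^{ik\Phi},\qquad
M\dx^{-1}\Pi_M(Be^{i\Phi})\in(-iB+M^{-1}\cA)\,e^{i\Phi}.
\end{equation}

\subsection{Converting the defect into mass}

\begin{proposition}\label{PROP:main}
There is a subsolution $\ph'$ of size $N^C$ such that, at every time $t\in[0,T]$,
\begin{gather*}
\|u_{\ph'}-u\|_{L^{4/3}}\les N^{-A-2},\qquad
\|u_{\ph'}-u\|_{L^2}^2\les N^{-1}+\int R\,dx,\\
\int R_{\ph'}\,dx\les N^{-1}+\int_{E_N(\ph,t)}R\,dx.
\end{gather*}
\end{proposition}

\begin{proof}
\textbf{Step 1: amplitude and profile.}
Define
\[
a=\chi(Nt)\,\chi(3N^2|u|^2)\big(1-\chi(\jb x/N)\big)\sqrt{(1-N^{-1})R}.
\]
On the support of $a$ we have $|u|^2\ge\frac23N^{-2}$ and, by (S3), $R\gtrsim N^{-4}$. Hence all derivatives of $a$ are $\prec1$. Let
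\[
b=N^C\chi(2Nt)\big(1-\chi(\jb x/(2N))\big),
\]
with $C$ so large that
\begin{equation}\label{b}
b\ge2|\dx a|/|u|+2a|u|\quad\text{on the support of }a.
\end{equation}
The function $b$ will keep the new defect positive.

If $t\ge3/N$, then $R-a^2=R/N$ outside $E_N(\ph,t)$. If $t\le3/N$, then $R=R_*\les N^{-1}\omega$. Using \eqref{mass} and (S3), we obtain
\begin{equation}\label{R-a}
R-a^2\ge N^{-2}t\,\omega,\qquad\int(R-a^2)\,dx\les N^{-1}+\int_{E_N(\ph,t)}R\,dx.
\end{equation}

Fix a non-negative $\sigma_0\in C_c^\infty((-1,1))$ with $\int\sigma_0^2=2\pi$. For a large integer $\lambda$, let $\sigma$ be the $2\pi$-periodic function equal to $\lambda\sigma_0(\lambda^2y)$ on $[-\pi,\pi]$. Then $\sigma^2$ has mean one, and $\sigma$ has mean $\sigma_{\rm av}\les\lambda^{-1}$. Let $G_1,G_2$ be the periodic functions of mean zero with $G_1''=\sigma^2-1$ and $G_2''=\sigma-\sigma_{\rm av}$. They are bounded in $C^1$ uniformly in $\lambda$. Set
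\begin{gather*}
X(t)=2Mt+M^{1/2}t^2,\qquad\theta=\lambda(x+X(t)),\qquad W=\sigma(\theta),\\
\psi_0=\lambda^{-2}\big(a^2G_1(\theta)+bG_2(\theta)\big).
\end{gather*}
The functions $a$ and $b$ are supported in $\jb x\le6N$. Therefore
\[
|\dx^2\psi_0-a^2(W^2-1)-bW|\prec\lambda^{-1}\omega,\qquad\int(a+b)W\,dx\prec\lambda^{-1},
\]
with exponents independent of $\lambda$. We fix $\lambda=N^C$ so large that
\begin{equation}\label{psi0}
|\dx^2\psi_0-a^2(W^2-1)-bW|\le N^{-4}\omega,\qquad\int(a+b)W\,dx\le N^{-2A-4}.
\end{equation}
From now on, powers of $\lambda$ are absorbed into $\prec$.

The packet is $w=aWe^{i\Phi}$. Integrate the first bound in \eqref{psi0}, and then interpolate between $L^1$ and $L^2$. This gives
\begin{equation}\label{w}
\|w\|_{L^2}^2\le\int R\,dx+O(N^{-4}),\qquad\|w\|_{L^{4/3}}\les N^{-A-2}.
\end{equation}

\smallskip
\textbf{Step 2: the effect of $\psi_0$.}
Let $V_0=2\beta\Pi\dx^3\psi_0\in\cA$. Let $\wt V=V+V_0$, $\wt U$, and $\wt u$ correspond to $\ph+\psi_0$. Expanding $G_1$ and $G_2$ in Fourier series, we can write
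\[
V_0=\sum_{j\ne0}e^{ij\lambda X(t)}V_{0,j},\qquad V_{0,j}|_{t=0}=0,\qquad
\sum_{j\neq0}\int_0^T\|\dt\ft V_{0,j}\|_{L^1}\,dt\prec1.
\]
For all $\xi$ and $\eta$, the phase $j\lambda X(s)-s(2\xi\eta+\eta^2)$ has second derivative at least $M^{1/2}$ in absolute value. Van der Corput's lemma and \eqref{bracket} give
\begin{equation}\label{V0}
[V_0]\prec M^{-1/4}.
\end{equation}
By Lemma~\ref{LEM:avg}, $\|\wt U-U\|\prec M^{-1/4}$. In particular $\|\wt U\|\le2N$ and $\|\wt u-u\|_{L^2}\prec M^{-1/4}$.

Since $(\cS-\wt V)(\wt u-u)=V_0u$, Lemma~\ref{LEM:weight} and the equation show that $\wt u-u\in\cA$. Using $\|f\|_{L^\infty}^2\les\|f\|_{L^2}\|f\|_{H^1}$, we conclude that
\begin{equation}\label{utilde}
|\wt u-u|\prec\min(M^{-1/8},\jb x^{-3})\le M^{-1/24}\omega.
\end{equation}
In particular, $|\wt u|\ge1/(2N)$ on the support of $a$.

\smallskip
\textbf{Step 3: forcing the packet.}
We have $(\dt-2M\dx)W=2M^{1/2}t\,\dx W$. Hence \eqref{phase} gives
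\[
(\cS-\wt V)w=Me^{i\Phi}\big(-2W\dx a+M^{-1/2}B\big),
\]
where $B\in\cA$ is supported in the support of $a$. Define $g\in\cA$, also supported there, by
\[
g=\big(-2W\dx a+M^{-1/2}B\big)/\wt u .
\]
Thus $(\cS-\wt V)w=Mge^{i\Phi}\wt u$. Put
\[
V_1=M\Pi_M(ge^{i\Phi}),\qquad h=\dx^{-1}V_1,\qquad\psi_1=\beta\Re\dx^{-2}h.
\]
Then $2\beta\Pi\dx^3\psi_1=V_1$. By \eqref{PiM} and \eqref{utilde},
\begin{equation}\label{h}
h\in\cA\,e^{i\Phi},\qquad\big|h-2iWe^{i\Phi}\dx a/u\big|\prec M^{-1/24}\omega,
\end{equation}
where $\dx a/u$ is taken to be zero off the support of $a$. Let $V^\sharp=\wt V+V_1$, $U^\sharp$, $u^\sharp$, and $R^\sharp$ correspond to $\ph+\psi_0+\psi_1$.

We next construct an approximation to $u^\sharp$. Let $\cE$ be the class of finite sums $\sum_{k\ge2}B_ke^{ik\Phi}$ with $B_k\in\cA$ supported in the support of $a$. Let $\mathcal T=\cS-\wt V-Mge^{i\Phi}$. By the choice of $g$,
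\[
\mathcal T(\wt u+w)=-MgaWe^{2i\Phi}\in M\cE.
\]
By \eqref{phase}, each term of an element of $\cE$ satisfies
\[
\mathcal T(B_ke^{ik\Phi})\in-ik(k-1)M^2B_ke^{ik\Phi}+M\cE.
\]
Since $k\ge2$, a correction in $M^{j-2}\cE$ turns an error in $M^j\cE$ into one in $M^{j-1}\cE$. For any fixed $n$, we thus find $z\in M^{-1}\cE$ with $\mathcal T(\wt u+w+z)\in M^{-n}\cE$. Set
\[
u_{\rm app}=\wt u+\Pi_M(w+z),\qquad f=(\cS-V^\sharp)u_{\rm app}.
\]
Both functions take values in $L^2_+$, and $u_{\rm app}(0)=u_0$. By \eqref{PiM}, inserting $\Pi_M$ in the potential and in $w+z$ creates errors smaller than any fixed power of $M$. Hence
\begin{equation}\label{f}
\|f\|_{Y^4}\prec M^{4-n}.
\end{equation}

\smallskip
\textbf{Step 4: the new propagator.}
We claim that
\begin{equation}\label{Usharp}
\|U^\sharp\|\prec M.
\end{equation}
Since $V^\sharp$ has non-negative spectrum, $\cH_{M/2}$ is invariant under $U^\sharp$. On this space define $\cK=\frac1{2i}h\dx^{-1}$. Then $\|\cK\|\prec M^{-1}$ and
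\[
\cS\cK-\cK\cS=V_1+\tfrac1{2i}(\cS h)\dx^{-1}.
\]
The substitution $y=(1+\cK)p$ therefore turns $\cS y=V^\sharp y$ into $\cS p=Qp$, where
\[
Q=(1+\cK)^{-1}\Big[\wt V(1+\cK)+\tfrac1{2i}(hV_1-\cS h)\dx^{-1}\Big].
\]
By \eqref{phase} and \eqref{h}, $Q$ differs by an operator of norm $\prec M^{-1}$ from
\[
V+V_0+(B_1e^{i\Phi}+B_2e^{2i\Phi})M\dx^{-1}.
\]
Here $B_k\in\cA$, and $B_ke^{ik\Phi}$ has non-negative spectrum. The factor $M\dx^{-1}$ has norm at most $2$ and commutes with $e^{itD^2}$. In particular $\|Q\|\prec1$.

We estimate $[Q]$ using \eqref{bracket} with $\xi_0=M/2$. The term $V_0$ is covered by \eqref{V0}. For $V$, we have $\ft V=2i\beta\eta\ft\rho$ and $2\xi\eta+\eta^2\ge M\eta$ when $\eta>0$. An integration by parts in time and \eqref{poly} give $[V]\prec M^{-1}$.

The Fourier transform of $B_ke^{ik\Phi}$ is $e^{ikM^2s}\ft B_k(s,\eta-kM)$. The region $|\eta-kM|>M/4$ contributes $\prec M^{-1}$, by the smoothness of $B_k$. In the remaining region,
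\[
2\xi\eta+\eta^2-kM^2\ge\tfrac5{16}M^2\qquad(k=1,2).
\]
An integration by parts gains $M^{-2}$, and the time derivative of $B_k$ costs $M$. Thus $[B_ke^{ik\Phi}]\prec M^{-1}$.

Altogether $[Q]\prec M^{-1/4}$. Lemma~\ref{LEM:avg}, with $Q_1=0$ and $Q_2=Q$, shows that $U^\sharp$ has norm at most $4$ on $\cH_{M/2}$. Finally, $V_1$ maps $L^2_+$ into $\cH_{M/2}$ with norm $\prec M$. So \eqref{Usharp} follows from
\[
U^\sharp(t,s)=\wt U(t,s)+\int_s^tU^\sharp(t,r)V_1(r)\wt U(r,s)\,dr.
\]

\smallskip
\textbf{Step 5: the new defect.}
We may assume that $\|U^\sharp\|$ and $\|V^\sharp\|_{L^\infty_tW^{4,\infty}_x}$ are at most $M^6$. Lemma~\ref{LEM:weight} then gives $\|u^\sharp-u_{\rm app}\|_{Y^1}\les M^{C_0}\|f\|_{Y^4}$, where $C_0$ is absolute and independent of $n$. Take $n=C_0+5$ in \eqref{f}. Together with \eqref{PiM} and \eqref{utilde}, this yields
\begin{equation}\label{usharp}
|u^\sharp-u-w|\prec M^{-1/24}\omega.
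\end{equation}
By \eqref{psi0}, \eqref{h}, and \eqref{usharp},
\begin{align*}
R^\sharp&=R+\dx^2\psi_0+\beta\Re h-(|u^\sharp|^2-|u|^2)\\
&=R-a^2+(b+\Gamma)W+O(N^{-4}\omega),
\end{align*}
where $\Gamma=2\Re\big[(i\beta\dx a/u-a\cj u)e^{i\Phi}\big]$. By \eqref{b}, $0\le b+\Gamma\le2b$.

For $t\le1/N$ we have $R^\sharp=R$. For $t\ge1/N$, the error $O(N^{-4}\omega)$ is at most half the lower bound in \eqref{R-a}. Hence $R^\sharp\ge\frac12N^{-2}t\,\omega$ at all times. By \eqref{R-a}, \eqref{psi0}, \eqref{w}, and \eqref{usharp}, the pair $(u^\sharp,R^\sharp)$ satisfies the three asserted estimates. It remains to apply Lemma~\ref{LEM:moll} with $\psi=\psi_0+\psi_1$ and $K=M^C$.
\end{proof}

\subsection{Controlling the set where the solution is small}
Proposition~\ref{PROP:main} does not remove the defect on $E_N(\ph,t)$. We deal with this set by adding a very small plane wave to $u$.

\begin{proposition}\label{PROP:small}
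Suppose that $u_0$ is non-degenerate. There is a subsolution $\ph'$ of size $N'=N^C$ such that
\[
|u_{\ph'}-u|+|R_{\ph'}-R|\le N^{-A-2}\omega,\qquad
\sup_{0\le t\le T}\int_{E_{N'}(\ph',t)}R_{\ph'}\,dx\les N^{-1}.
\]
\end{proposition}

\begin{proof}
Write $\chi_N(t)=\chi(Nt)$. We first define a set $\Omega$, a cutoff $\zeta$, and a function $g_0$ in each geometry.

On $\T$, let $\Omega=\T$, $\zeta=1$, and $g_0=2\pi\chi_N'\,\cj u/\|u\|_{L^2}^2$. Since $V$ has spectrum in $[1,\infty)$, the lowest non-zero Fourier coefficient of $u$ has constant modulus. Hence $\|u(t)\|_{L^2}\gtrsim1$.

On $\R$, let $\Omega=\{|x|\le N^{A+1}\}$, $\zeta=1-\chi(2|x|N^{-A-1})$, and $g_0=0$. By \eqref{tail} and \eqref{A},
\begin{equation}\label{outside}
|u|\gtrsim1/|x|\quad\text{for }|x|\ge N^{A+1},\qquad\int_{\R\setminus\Omega}R\,dx\les N^{-1}.
\end{equation}

In both cases, put
\[
B_1=\frac12\int_0^x(\chi_N'-V\chi_N-g_0u)\,dy,\qquad B=\chi_N+M^{-1}B_1.
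\]
On $\T$ the integrand has mean zero, so $B_1$ is periodic. By \eqref{phase},
\begin{equation}\label{carrier}
(\cS-V)(\zeta Be^{i\Phi})=e^{i\Phi}\big(gu+M^{-1}\zeta(\cS-V)B_1\big),
\qquad g=g_0+\frac{[i\dx^2-2M\dx,\zeta]B}{u}.
\end{equation}
The commutator vanishes on $\T$. On $\R$ it is supported where \eqref{outside} applies. Thus $g\in M\cA$, while $\zeta B_1$ and $\zeta(\cS-V)B_1$ belong to $\cA$.

Let $V_1=M^{-10}\Pi_M(ge^{i\Phi})$ and $\psi=\beta\Re\dx^{-3}V_1$. Let $U^\sharp$, $u^\sharp$, and $R^\sharp$ correspond to $\ph+\psi$, whose potential is $V+V_1$. Since $\|V_1\|_{Y^k}\prec M^{k-9}$, Duhamel's formula and Lemma~\ref{LEM:weight} give
\begin{equation}\label{tiny}
\|U^\sharp\|\le2N,\qquad\|u^\sharp-u\|_{Y^1}\prec M^{-5},\qquad|R^\sharp-R|\prec M^{-5}\omega.
\end{equation}
As $R^\sharp=R$ for $t\le1/N$, we also have $R^\sharp\ge\frac12N^{-1}t\,\omega$.

Let $z=u^\sharp-u-M^{-10}\Pi_M(\zeta Be^{i\Phi})$. By \eqref{PiM} and \eqref{carrier},
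\[
(\cS-V)z\in V_1(u^\sharp-u)+M^{-11}\cA\,e^{i\Phi},\qquad z(0)=0.
\]
Lemma~\ref{LEM:weight} gives $\|z\|_{H^k}\prec M^{k-11}$ for $k=0,1$. Consequently, for $t\ge3/N$ and $x\in\Omega$,
\begin{equation}\label{F}
|u^\sharp-F|\prec M^{-10-\frac12},\qquad F=u+M^{-10}e^{i\Phi}.
\end{equation}

We use the classical sublevel estimate (see \cite{CCW}): if $f$ is real and $|f^{(k)}|\ge\Lambda$ on an interval, then the subset of that interval where $|f|\le\alpha$ has measure $\les_k(\alpha/\Lambda)^{1/k}$. By \eqref{poly}, $|\dx^{11}F-i^{11}Me^{i\Phi}|\prec1$. So, on any interval of length $1/(10M)$, either the real or the imaginary part of $\dx^{11}F$ has modulus at least $M/2$ throughout. The subset of this interval where $|F|\le M^{-10-1/4}$ has measure $\les M^{-1-1/44}$. Summing over intervals and using \eqref{F}, we find
\begin{equation}\label{sublevel}
\big|\{x\in\Omega:|u^\sharp(t,x)|\le M^{-11}\}\big|\prec M^{-1/44}\qquad(t\ge3/N).
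\end{equation}

Apply Lemma~\ref{LEM:moll} with $K=M^{12}$. It gives a subsolution $\ph'$ of size $N'=N^C\ge M^{12}$, and the first assertion follows from \eqref{tiny}. For $t\ge3/N$, the set $E_{N'}(\ph',t)\cap\Omega$ is contained in the set in \eqref{sublevel}. The second assertion then follows from \eqref{A} and \eqref{outside}. For $t\le3/N$ it follows from $R\les N^{-1}\omega$.
\end{proof}

\section{Non-uniqueness}\label{SEC:NU}

\begin{proof}[Proof of Theorem~\ref{THM:NU}]
Let $\eps$ be small. Put $N_0=\eps^{-1}$, $N_1=\lceil\eps^{-2}\rceil$, and $\ph_1=0$. We construct subsolutions $\ph_q$ of size $N_q$, with $N_{q+1}\ge N_q^2$. Writing $u_q=u_{\ph_q}$ and $R_q=R_{\ph_q}$ for $q\ge1$, we require that
\begin{equation}\label{iter}
\int R_q\,dx\les N_{q-1}^{-1},\qquad
\|u_{q+1}-u_q\|_{L^2}^2\les N_{q-1}^{-1},\qquad
\|u_{q+1}-u_q\|_{L^{4/3}}\les N_q^{-A-2},
\end{equation}
uniformly in $t$ and $q$. The first bound holds for $q=1$ by Lemma~\ref{LEM:start}.

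Suppose that $\ph_q$ has been constructed. If $u_0$ is non-degenerate, we apply Proposition~\ref{PROP:small} and then Proposition~\ref{PROP:main} at the new size. This produces $\ph_{q+1}$ with the required bounds and with
\begin{equation}\label{growth}
N_{q+1}=N_q^d,
\end{equation}
where $d\ge3$ is an absolute integer.

For general $u_0\ne0$, note that $u_q(t)\ne0$, because the propagator is invertible. A non-zero function in $L^2_+$ vanishes only on a null set. Hence the functions
\[
t\mapsto\int_{E_N(\ph_q,t)}R_q(t)\,dx
\]
decrease to zero as $N\to\infty$. They are upper semicontinuous, so the convergence is uniform by Dini's theorem. Choose $N\ge N_q$ for which this integral is at most $N_q^{-1}$. Regard $\ph_q$ as a subsolution of size $N$ and apply Proposition~\ref{PROP:main}. This again gives \eqref{iter}, though not \eqref{growth}.

By \eqref{iter}, $u_q$ converges in $C([0,T];L^2_+)$ to a function $u^\eps$ with $u^\eps(0)=u_0$. Since $R_q\ge0$, we also have $\rho_{\ph_q}=|u_q|^2+R_q\to|u^\eps|^2$ in $C([0,T];L^1)$. Estimate \eqref{H-3} allows us to pass to the limit in \eqref{linear}, so $u^\eps$ is a weak solution. Assertion (i) follows from \eqref{mass}. Assertion (iii) follows from \eqref{iter} and Lemma~\ref{LEM:start}.

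To prove (ii), suppose that $u^\eps(t)\in L^4$ for some $t>0$. By (S3), \eqref{mass}, \eqref{A}, and \eqref{iter},
\begin{align*}
\frac t{N_q}\les\int R_q(t)\,dx&=\int\big(|u^\eps(t)|^2-|u_q(t)|^2\big)dx\\
&\le\|u^\eps(t)-u_q(t)\|_{L^{4/3}}\big(\|u^\eps(t)\|_{L^4}+\|u_q(t)\|_{L^4}\big)\\
&\les N_q^{-A-2}\big(\|u^\eps(t)\|_{L^4}+N_q^A\big).
\end{align*}
This is false for large $q$.

Finally, suppose that \eqref{growth} holds. Then $N_{q+1}\le N_{q-1}^{d^2}$ for all $q\ge1$. Put $s_0=1/(8Ad^2)$. Interpolating between \eqref{A} and \eqref{iter}, we get
\[
\|u_{q+1}-u_q\|_{H^{s_0}}\les N_{q-1}^{-\frac{1-s_0}2+Ad^2s_0}\le N_{q-1}^{-1/4}.
\]
The sum over $q$ is $O(\eps^{1/4})$. Together with Lemma~\ref{LEM:start}, this proves the last assertion.
\end{proof}

\section{Well-posedness at the critical regularity}\label{SEC:WP}

For $u\in H^\infty_+$, consider the operators
\[
\cL=D+\beta u\Pi\cj u,\qquad\cP=iD^2+2i\beta uD\Pi\cj u
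\]
on $L^2_+$. The first is self-adjoint, and $\cL^k$ has domain $H^k_+$. The second is skew-symmetric on $H^\infty_+$. Equation \eqref{CCM} reads $\dt u=\cP u$, and the Lax pair of \cite{GL,KLV,CFL} amounts to the identity
\begin{equation}\label{Lax}
[\cP,\cL]=\beta\big((\cP u)\,\Pi\,\cj u+u\,\Pi\,\cj{(\cP u)}\big).
\end{equation}
On the right side, $\cP u$ acts by multiplication. To check \eqref{Lax}, use the Leibniz rule for the terms quadratic in $u$. The quartic terms on both sides equal $2u\Pi(\dx|u|^2)\Pi\cj u$.

\subsection{A priori bounds}

\begin{proposition}\label{PROP:L4}
There is an absolute constant $c>0$ with the following property. Let $u\in C([0,T];H^\infty_+)$ solve \eqref{CCM}, with mass at most $\Lambda$. Suppose that, for some $0<\delta\le1$,
\[
\gamma^2:=\sup_{t,x}\int_{|y|\le\delta}|u(t,x+y)|^2dy\le\frac c{1+\Lambda}.
\]
Then $\|u\|_{L^4([0,T]\times\X)}^4\le C(\Lambda,\delta)(1+T)$.
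\end{proposition}

\begin{proof}
Let $\rho=|u|^2$. For $|\tau|\le\delta$, put $g_\tau=e^{i\tau\cL}u$ and $n_\tau=\cj ug_\tau$. The functions $g_\tau$ belong to $H^\infty_+$, and \eqref{Lax} gives
\begin{equation}\label{gtau}
\dt g_\tau=\cP g_\tau,\qquad\partial_\tau g_\tau=\dx g_\tau+i\beta u\Pi n_\tau.
\end{equation}
Integrating the second equation along characteristics, we obtain
\[
g_\tau(x)=u(x+\tau)+i\beta\int_0^\tau(u\,\Pi n_{\tau-y})(x+y)\,dy.
\]
Write $L^2_\tau=L^2([-\delta,\delta])$. The Minkowski and Cauchy--Schwarz inequalities give
\[
\|g\|_{L^\infty_xL^2_\tau}\le\gamma+\gamma\|n\|_{L^2_xL^2_\tau}\le\gamma+\gamma\Lambda^{1/2}\|g\|_{L^\infty_xL^2_\tau}.
\]
For small $c$, it follows that $\|g\|_{L^\infty_xL^2_\tau}\le2\gamma$. Hence
\begin{equation}\label{n}
\|n\|_{L^p_xL^2_\tau}\le2\gamma\|u\|_{L^p}\qquad(p=2,4).
\end{equation}

We next derive a conservation law for $n$. Write $f^+=\Pi f$ and $f^-=f-\Pi f$. By the first equation in \eqref{gtau},
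\[
\dt n=i\dx(g\dx\cj u-\cj u\dx g)+2\beta(n\dx\rho^-+\rho\dx n^+).
\]
Moreover, $n\dx\rho^-+\rho\dx n^+=\dx(\rho n^+)+n^-\dx\rho^--n^+\dx\rho^+$. Using the second equation in \eqref{gtau}, we arrive at $\dt n_\tau=\dx j_\tau$, where
\begin{align*}
j&=ig\dx\cj u-i\partial_\tau n+r,\\
r&=\beta\rho n^++2\beta\,\cj{\cC(\cj{n^-},\cj{\rho^-})}-2\beta\,\cC(n^+,\rho^+).
\end{align*}
By Lemma~\ref{LEM:prod}(ii), the linear maps $n\mapsto r$ and $n\mapsto\rho n^+$ are bounded from $L^4$ to $L^{4/3}$, with norm $\les\|\rho\|_{L^2}$. By the Marcinkiewicz--Zygmund theorem, the same holds for functions with values in a Hilbert space. Thus \eqref{n} gives
\begin{equation}\label{r}
\|r\|_{L^{4/3}_xL^2_\tau}+\|\rho n^+\|_{L^{4/3}_xL^2_\tau}\les\gamma\|u\|_{L^4}^3.
\end{equation}

Let $c_0=0$ on $\R$ and $c_0=1/(2\pi)$ on $\T$. Let $\phi$ be the bounded odd function on $\X$ for which $\phi'+c_0$ is the Dirac mass at zero. Define
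\[
I(t)=\int_0^\delta\Big(1-\frac\tau\delta\Big)\iint\phi(x-y)\,n_\tau(x)\,n_{-\tau}(y)\,dx\,dy\,d\tau.
\]
Since $\|n_\tau\|_{L^1}\le\Lambda$, we have $|I|\les\Lambda^2$. With $\nu_\tau=\int n_\tau\,dx$, the conservation law gives
\[
I'=\int_0^\delta\Big(1-\frac\tau\delta\Big)\int\Big[(n_\tau j_{-\tau}-n_{-\tau}j_\tau)-c_0(\nu_\tau j_{-\tau}-\nu_{-\tau}j_\tau)\Big]dx\,d\tau.
\]
In the first bracket, the terms containing $\dx\cj u$ cancel:
\[
n_\tau j_{-\tau}-n_{-\tau}j_\tau=i\partial_\tau(n_\tau n_{-\tau})+n_\tau r_{-\tau}-n_{-\tau}r_\tau.
\]
Integrate by parts in $\tau$, and use $n_0=\rho$, \eqref{n}, and \eqref{r}. This bracket contributes
\[
-i\|u\|_{L^4}^4+O(\Lambda/\delta)+O(\gamma^2\|u\|_{L^4}^4).
\]

The second bracket occurs only on $\T$. An integration by parts in $x$ and \eqref{gtau} give
\[
\int j_\tau\,dx=-2i\partial_\tau\nu_\tau+\int(r_\tau-\beta\rho n_\tau^+)\,dx.
\]
The first term on the right produces $2i\partial_\tau(\nu_\tau\nu_{-\tau})$, which contributes $O(\Lambda^2)$. The other term contributes $O(\gamma^2\|u\|_{L^4}^4)$, by \eqref{n} and \eqref{r}.

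For small $c$ we conclude that $\big|I'+i\|u\|_{L^4}^4\big|\le\frac12\|u\|_{L^4}^4+C(\Lambda,\delta)$. Take imaginary parts and integrate in time.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{PROP:unique}
A weak solution in $C([0,T];L^2_+)\cap L^4([0,T]\times\X)$ is determined by its initial value.
\end{proposition}

\begin{proof}
Let $u$ be such a solution. By Lemma~\ref{LEM:prod}(i), it suffices to show that $u_0$ determines $|u|^2$. Constants in this proof may depend on $u$ and $T$, but not on $N$ or $t$.

Let $u_N=P_{\le N}u\in C^1([0,T];H^\infty_+)$, and let $\cL$ and $\cP$ be the operators associated with $u_N(t)$. For time-dependent vectors $f$ and operators $Q$, write
\[
\nabla f=\dt f-\cP f,\qquad\nabla Q=\dt Q-[\cP,Q].
\]
Then $\nabla$ obeys the Leibniz rule, and $\dt\jb{f,g}=\jb{\nabla f,g}+\jb{f,\nabla g}$. All computations take place on $H^\infty_+$.

\smallskip
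\textbf{Step 1: the approximate Lax equation.}
The functions $u_N(t)$ form a precompact subset of $L^2_+$. Split $u_N$ at a large fixed frequency, and apply Lemma~\ref{LEM:prod}(iii) to the high part. For every $\alpha>0$, this gives $\|\Pi(\cj{u_N}f)\|_{L^\infty}\le\alpha\|f\|_{H^1}+C_\alpha\|f\|_{L^2}$. Therefore
\begin{equation}\label{equiv}
\|f\|_{H^1}\sim\|\cL f\|_{L^2}+\|f\|_{L^2}.
\end{equation}
In particular, bounded functions of $\cL$ act boundedly on $H^1_+$.

Put $F=\nabla u_N$. Then $F=\dx G_N$, where
\[
G_N=2\beta\big[P_{\le N}\cC(u,\Pi|u|^2)-\cC(u_N,\Pi|u_N|^2)\big].
\]
By Lemma~\ref{LEM:prod}(ii), $\|G_N(t)\|_{L^{4/3}}\les\|u(t)\|_{L^4}^3$, and the left side tends to zero for almost every $t$. By dominated convergence,
\begin{equation}\label{eN}
e_N(t):=(1+\|u(t)\|_{L^4})\|G_N(t)\|_{L^{4/3}}\longrightarrow0\quad\text{in }L^1([0,T]).
\end{equation}

By \eqref{Lax}, $\nabla\cL=\beta(F\Pi\cj{u_N}+u_N\Pi\cj F)$. For $a=\Pi(\cj{u_N}f)$, we have $\jb{g,Fa}=-\jb{\dx\Pi(\cj ag),G_N}$. Hence Lemma~\ref{LEM:prod}(iii) gives
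\begin{equation}\label{nablaL}
|\jb{g,(\nabla\cL)f}|\les\|G_N\|_{L^{4/3}}\big(\|f\|_{H^1}\|\dx g\|_{L^4}+\|g\|_{H^1}\|\dx f\|_{L^4}\big).
\end{equation}
Let $\cR_z=(\cL-z)^{-1}$, with $z\notin\R$. By \eqref{equiv} and the identity
$D\cR_zf=f+z\cR_zf-\beta u_N\Pi(\cj{u_N}\cR_zf)$,
\[
\|\cR_zf\|_{H^1}\les_z\|f\|_{L^2},\qquad
\|\dx\cR_zf\|_{L^4}\les_z\|f\|_{L^4}+(1+\|u\|_{L^4})\|f\|_{L^2}.
\]
Now $\nabla\cR_z=-\cR_z(\nabla\cL)\cR_z$ and $\nabla(\cR_zu_N)=(\nabla\cR_z)u_N+\cR_z\dx G_N$. Using \eqref{nablaL} and duality, we obtain
\begin{equation}\label{nablaR}
\|\nabla\cR_z\|_{H^1_+\to H^{-1}}+\|\nabla(\cR_zu_N)\|_{H^{-1}}\les_ze_N(t).
\end{equation}

\smallskip
\textbf{Step 2: an almost conserved quantity.}
Fix $t_1\in[0,T]$ and a frequency $k>0$. On $\T$ let $n=k$, and on $\R$ let $n$ be any positive integer. Put $h=k/n$, and let $Z$ be multiplication by $e^{ihx}$ on $L^2_+$. From
\[
(\xi+h)_+=\xi_++h\mathbf 1_{[0,\infty)}(\xi)+(\xi+h)\mathbf 1_{(-h,0)}(\xi)
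\]
we obtain
\begin{equation}\label{PZ}
[\cP,Z]=ihZ(2\cL+h)+E,\qquad E=2i\beta Zu_N(D+h)\mathbf 1_{(-h,0)}(D)\cj{u_N}.
\end{equation}
On $\T$ we have $h=1$ and $E=0$. On $\R$, the multiplier in $E$ maps $L^1$ to $L^\infty$ with norm $\les h^2$. Thus $n\|E\|_{L^2\to L^2}\les\delta_n$, where $\delta_n=0$ on $\T$ and $\delta_n=k^2/n$ on $\R$.

For $\kappa,\lambda\ge1$, define
\[
\cL_\kappa=\frac{\kappa^2}2(\cR_{i\kappa}+\cR_{-i\kappa}),\qquad
\Sigma=Ze^{i(t-t_1)h(2\cL_\kappa+h)},\qquad f=i\lambda\cR_{-i\lambda}u_N,
\]
and put $\Theta(t)=\jb{f,\Sigma^nf}$. The operators $\Sigma$ and $\Sigma^*$ are contractions on $L^2_+$. By \eqref{equiv}, they are bounded on $H^1_+$ uniformly in $\kappa$. Also $\|f\|_{L^2}\les1$ and $\|f\|_{H^1}\les_\lambda1$.

Since $\cL-\cL_\kappa=\cL^3(\cL^2+\kappa^2)^{-1}$, \eqref{equiv} gives $\|\cL-\cL_\kappa\|_{H^1_+\to H^{-1}}\les\kappa^{-1}$. For fixed $\tau$, we have
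\[
\nabla e^{i\tau\cL_\kappa}=i\int_0^\tau e^{i(\tau-\tau')\cL_\kappa}(\nabla\cL_\kappa)e^{i\tau'\cL_\kappa}d\tau'.
\]
Combining this with \eqref{nablaR} and \eqref{PZ}, we find
\[
\nabla\Sigma=\big(2ihZ(\cL_\kappa-\cL)-E\big)e^{i(t-t_1)h(2\cL_\kappa+h)}+E',
\qquad\|E'\|_{H^1_+\to H^{-1}}\les_{k,\kappa}e_N(t).
\]
The Leibniz rule now gives
\begin{equation}\label{Theta}
|\Theta'(t)|\le C\delta_n+C_{k,n,\lambda}\,\kappa^{-1}+C_{k,n,\lambda,\kappa}\,e_N(t).
\end{equation}
For the first term we used only that $\Sigma$ is a contraction on $L^2_+$, so $C$ does not depend on $n$, $\lambda$, or $\kappa$.

\smallskip
\textbf{Step 3: conclusion.}
We have $\Theta(t_1)=\int e^{ikx}|f(t_1)|^2dx$. By \eqref{equiv}, for every $K\ge1$,
\[
\|f-u_N\|_{L^2}=\|\cL\cR_{-i\lambda}u_N\|_{L^2}\les\|u-P_{\le K}u\|_{L^2}+K/\lambda.
\]
Hence $\Theta(t_1)\to\int e^{ikx}|u(t_1)|^2dx$ as $N,\lambda\to\infty$. On the other hand, $\Theta(0)$ depends only on $u_0$ and the parameters.

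Given two solutions $u$ and $\wt u$ with the same datum, integrate \eqref{Theta} over $[0,t_1]$ for each, and subtract. Let $N\to\infty$, using \eqref{eN}. Then let $\kappa\to\infty$, then $n\to\infty$ if $\X=\R$, and finally $\lambda\to\infty$. We obtain
\[
\int e^{ikx}\big(|u(t_1)|^2-|\wt u(t_1)|^2\big)dx=0\qquad\text{for all frequencies }k>0.
\]
As the densities are real, $\Pi\dx|u|^2=\Pi\dx|\wt u|^2$. So $u$ and $\wt u$ solve the same equation \eqref{linear}, and Lemma~\ref{LEM:prod}(i) gives $u=\wt u$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:U}(i) and Corollary~\ref{COR:mass}}

\begin{proof}[Proof of Theorem~\ref{THM:U}\textup{(i)}]
Uniqueness is Proposition~\ref{PROP:unique}. A flow solution is the limit in $C([0,T];L^2_+)$ of smooth solutions $u^{(j)}$. The functions $u^{(j)}(t)$ form a precompact subset of $L^2$, so their squared moduli are uniformly integrable. Proposition~\ref{PROP:L4} therefore applies with $\Lambda$ and $\delta$ independent of $j$. By Fatou's lemma, the limit belongs to $L^4([0,T]\times\X)$.
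\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:mass}]
Let $f\in H^\infty_+$ be non-degenerate, and let $v$ be the global smooth solution with $v(1)=f$. Then $v(0)\neq0$ by conservation of mass. On $\R$, \eqref{tail} and the symmetry $u(t,x)\mapsto\cj{u(-t,-x)}$ show that $v(0)$ satisfies \eqref{nondeg}.

Apply Theorem~\ref{THM:NU} with $T=2$ and with $m$ constant on $[1,2]$. Then $u^\eps(1)\to f$ in $H^{s_0}$. On $[1,2]$, the solution $u^\eps$ conserves mass and does not belong to $L^4_{t,x}$. The flow solution with datum $u^\eps(1)$ conserves mass and does belong to $L^4_{t,x}$. So the two are distinct. The corollary follows because non-degenerate data are dense.
\end{proof}

\section{Unconditional uniqueness}\label{SEC:UU}

In this section $K,N\ge1$ are dyadic, and $P_1$ stands for $P_{\le1}$. The kernel of $e^{itD^2}P_{\le N}$ is $O(|t|^{-1/2})$ for $|t|\les1/N$ in both geometries; see \cite{BGT}. By the $TT^*$ argument, every interval $I$ with $|I|\les1/N$ satisfies
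\begin{equation}\label{Str}
\|P_Nu\|_{L^4_IL^\infty_x}\les\|P_Nu\|_{L^\infty_IL^2_x}+\|P_N\cS u\|_{L^{4/3}_IL^1_x}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:U}\textup{(ii)}]
We may assume that $\frac16<s<\frac12$. Let $u\in L^\infty([0,T];H^s_+)$ be a weak solution. It is Lipschitz in $H^{-3}$, so $u\in C([0,T];L^2_+)$ by interpolation. It remains to prove that $u\in L^4_{t,x}$.

Consider the bound
\begin{equation}\label{alpha}
\|P_Nu\|_{L^4_tL^\infty_x}\les N^\alpha\quad\text{for all }N.
\end{equation}
By Bernstein's inequality it holds with $\alpha=\frac12$. By interpolation it implies
\begin{equation}\label{L8L4}
\|P_Nu\|_{L^8_tL^4_x}\les N^{(\alpha-s)/2}.
\end{equation}
It is therefore enough to prove \eqref{alpha} for some $\alpha<s$.

Suppose that \eqref{alpha} holds with $\alpha>s$. Then \eqref{alpha} and \eqref{L8L4} also hold with $P_{\le N}$ in place of $P_N$. By \eqref{product},
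\[
P_N\cS u=2\beta\sum_{K\le2N}P_N\big(P_{\le2N}u\cdot\Pi\dx P_K|u|^2\big).
\]
The kernel of $\Pi\dx P_K$ has $L^1$ norm $\les K$. Write $u=u^{\rm lo}+u^{\rm hi}$, where $u^{\rm lo}=P_{\le K/16}u$ if $K\ge16$ and $u^{\rm lo}=0$ otherwise. Then $P_K|u^{\rm lo}|^2=0$, while
\[
\big\||u^{\rm hi}|^2\big\|_{L^\infty_tL^1_x}\les K^{-2s},\qquad
\|\cj{u^{\rm lo}}u^{\rm hi}\|_{L^8_tL^{4/3}_x}\les K^{\frac{\alpha-s}2-s}.
\]
We place $P_{\le2N}u$ in $L^4_tL^\infty_x$ for the first term and in $L^8_tL^4_x$ for the second. Summing in $K$ gives
\[
\|P_N\cS u\|_{L^4_tL^1_x}\les N^{1+\alpha-2s}.
\]
For large $N$, divide $[0,T]$ into intervals of length $\tau\sim N^{-4(1+\alpha-s)/3}\ll N^{-1}$. Apply \eqref{Str} on each interval and sum the fourth powers:
\[
\|P_Nu\|_{L^4_tL^\infty_x}\les\tau^{-1/4}N^{-s}+\tau^{1/2}N^{1+\alpha-2s}\les N^{(1+\alpha-4s)/3}.
\]
Thus \eqref{alpha} holds with $(1+\alpha-4s)/3$ in place of $\alpha$.

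Let $\alpha_*$ be the infimum of the exponents for which \eqref{alpha} holds. If $\alpha_*\ge s$, letting $\alpha\downarrow\alpha_*$ gives $\alpha_*\le(1+\alpha_*-4s)/3$. Then $s\le\alpha_*\le\frac12-2s$, which contradicts $s>\frac16$. Hence $\alpha_*<s$ and $u\in L^4_{t,x}$. If $u_0\in\mathcal D^s$, part (i) identifies $u$ with the flow solution.
\end{proof}

\end{document}
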